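\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb,a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\binf}{\boldsymbol{\infty}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{A short proof of the criterion for phantom\\
distribution functions of stationary random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jakubowski, Rodionov
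and Soja-Kukie\l a that characterizes the stationary random fields on $\Z^d$
having a continuous phantom distribution function. The proof changes only one
side of a box, and it compares fixed multiples of two boxes instead of
cutting a box into a growing number of blocks. It also shows that the
mixing-like condition is needed in a single coordinate. The same tools give
the criterion for directional phantom distribution functions. An example
shows that a phantom distribution function along one curve does not guarantee
a directional one.
\end{abstract}

\noindent{\em Keywords:} stationary random fields; partial maxima; phantom
distribution function; mixing conditions

\noindent{\em MSClassification 2020:} 60G70, 60G60.

\section{Introduction and announcement of results}

\subsection{Phantom distribution functions for sequences}

The maximum $M_n$ of $n$ consecutive terms of a stationary sequence is often
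close in law to the maximum of $n$ independent variables with a suitable
distribution function $G$, in the sense that
$\sup_x|P(M_n\le x)-G(x)^n|\to0$. O'Brien \cite{OBr87} called such $G$ a
{\em phantom distribution function}. When $G$ is a power of the marginal
distribution function, the exponent is Leadbetter's extremal index
\cite{Lea83}.

Building on \cite{OBr87,Jak91,Jak93}, Doukhan, Jakubowski and Lang
\cite[Theorem 2]{DJL15} showed that a continuous $G$ exists exactly when
there are levels $v_n$ such that $P(M_n\le v_n)$ has a limit in $(0,1)$ and,
for each $T>0$,
\[
\max_{p+q\le Tn}\big|P(M_{p+q}\le v_n)-P(M_p\le v_n)P(M_q\le v_n)\big|\to0 .
\]
Jakubowski, Rodionov and Soja-Kukie\l a \cite{JRS} extended this criterion to
random fields. Their theorem is the subject of this note.

\subsection{Phantom distribution functions for random fields}

Put $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Inequalities, products and
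ceilings of vectors are taken coordinatewise. We write $\bt^*=t_1\cdots t_d$
and call $\bn^*$ the {\em volume} of $\bn$. The symbol $\bn\to\binf$ means
$\min_i n_i\to\infty$. For a stationary random field $\{X_\bk:\bk\in\Z^d\}$
let
\[
M_\bn=\max\{X_\bk:\mathbf{1}\le\bk\le\bn\},\qquad
P_\bn(x)=P(M_\bn\le x),\qquad \bn\in\N_0^d,
\]
with $\max\emptyset=-\infty$. Thus $P_\bn(x)$ is non-increasing in $\bn$,
non-decreasing in $x$, and equal to $1$ if $\bn$ has a zero coordinate. As in
\cite{JS}, a distribution function $G$ is a {\em phantom distribution
function} for the field if
\begin{equation}\label{eq:phantom}
\sup_{x\in\R}\big|P_\bn(x)-G(x)^{\bn^*}\big|\to0\quad\text{as }\bn\to\binf .
\end{equation}

Three notions from \cite{JRS} enter the criterion. A {\em monotone curve} is
a sequence of distinct points $\bpsi(1)\le\bpsi(2)\le\cdots$ of $\N^d$ with
$\bpsi(j)\to\binf$ and $\bpsi(j)^*/\bpsi(j+1)^*\to1$. A field of real levels
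$\{v_\bn\}$ is {\em strongly monotone} if $\bm^*\le\bn^*$ implies
$v_\bm\le v_\bn$. Finally, set
\[
\beta_T(\bm)=\max_{\substack{\bp(1),\bp(2)\in\N_0^d\\ \bp(1)+\bp(2)\le T\bm}}
\Big|P_{\bp(1)+\bp(2)}(v_\bm)-\prod_{\bi\in\{1,2\}^d}
P_{(p_1(i_1),\ldots,p_d(i_d))}(v_\bm)\Big| .
\]
{\bf Condition $\mathbf{B}_T^{\bpsi}$} for these levels is the requirement
that $\beta_T(\bpsi(j))\to0$ as $j\to\infty$.

\begin{theo}\label{th:main}
For a stationary random field $\{X_\bn:\bn\in\Z^d\}$ the following are
equivalent.
\begin{description}
\item{\rm (a)} The field has a continuous phantom distribution function.
\item{\rm (b)} There are $\gamma\in(0,1)$ and strongly monotone levels
$\{v_\bn:\bn\in\N^d\}$ such that
\begin{equation}\label{eq:gamma}
P_\bn(v_\bn)\to\gamma\quad\text{as }\bn\to\binf,
\end{equation}
and Condition $\mathbf{B}_T^{\bpsi}$ holds for all monotone curves $\bpsi$
and all $T>0$.
\item{\rm (c)} There are $\gamma\in(0,1)$ and strongly monotone levels
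satisfying \eqref{eq:gamma} such that, for all $T>0$, as $\bm\to\binf$,
\begin{equation}\label{eq:onecut}
\max_{\substack{p,q\in\N_0\\ p+q\le Tm_1}}
\big|P_{(p+q,m_2,\ldots,m_d)}(v_\bm)
-P_{(p,m_2,\ldots,m_d)}(v_\bm)\,P_{(q,m_2,\ldots,m_d)}(v_\bm)\big|\to0 .
\end{equation}
\end{description}
\end{theo}

The equivalence of (a) and (b) is \cite[Theorem 1.2]{JRS}. (Throughout, we
refer to the arXiv version of that paper.) Statement (c) is a by-product of
the present proof.

The proof in \cite{JRS}, which is the only earlier one known to us, first
estimates the error of a splitting into $k^d$ blocks. It lets $k$ grow at a
rate adapted to $\beta_T$ in order to control rounding, and obtains a
$d$-parameter limit theorem that is uniform on certain unbounded sets. It
then builds a step distribution function for each curve and proves that all
of these are tail equivalent. Results of \cite{DJL15} are used to make them
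continuous and to pass from one to another.

Two observations make these steps unnecessary. First, a strongly monotone
level depends on the volume alone, so all the relevant levels can be reached
by stretching {\em one} side of the box. This leaves a problem in one
dimension. Second, the mixing-like condition is available for every $T$, so
two lengths can be compared through their integer {\em multiples}. No box has
to be divided, and there are no remainders to estimate.

\begin{rem}
Several ingredients are borrowed, although everything is proved below. For
sequences, the conclusion of Lemma \ref{lem:power} goes back to
\cite{Jak91,Jak93}; see \cite[Theorem 2]{DJL15}. Our proof of it is the
classical comparison of ratios due to Eudoxus, familiar from Cauchy's
functional equation. Lemma \ref{lem:polya} is P\'olya's argument for uniform
convergence. The interpolation in Lemma \ref{lem:G} is modelled on
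\cite{DJL15}. The use of additivity of volume for necessity, and the joining
of points by unit steps, come from \cite{JRS}. Mixing in one coordinate at a
time appears in Leadbetter and Rootz\'en \cite{LR98}.
\end{rem}

\subsection{Directional phantom distribution functions}

We say that $G$ is a phantom distribution function {\em along} a monotone
curve $\bpsi$ if \eqref{eq:phantom} holds when $\bn$ runs through $\bpsi$.
Let $\cU_{\bpsi}$ consist of the monotone curves $\bphi$ for which there is
$C\ge1$ such that, for each large $j$, some point $\bk$ of $\bpsi$ satisfies
$C^{-1}\bk\le\bphi(j)\le C\bk$. Following \cite{JRS}, $G$ is
{\em $\bpsi$-directional} if it is a phantom distribution function along all
$\bphi\in\cU_{\bpsi}$.

\begin{theo}\label{th:dir}
For a stationary random field and a monotone curve $\bpsi$ the following are
equivalent.
\begin{description}
\item{\rm (a)} The field has a continuous $\bpsi$-directional phantom
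distribution function.
\item{\rm (b)} There are $\gamma\in(0,1)$ and a non-decreasing sequence of
levels $\{v_{\bpsi(j)}\}$ such that $P_{\bpsi(j)}(v_{\bpsi(j)})\to\gamma$ and
Condition $\mathbf{B}_T^{\bpsi}$ holds for all $T>0$.
\end{description}
\end{theo}

This is the equivalence of (ii) and (iii) in \cite[Theorem 1.8]{JRS}. That
theorem lists one more statement as equivalent: the existence of a continuous
phantom distribution function along $\bpsi$ itself. It follows from (a),
since $\bpsi\in\cU_{\bpsi}$. The converse fails in general, as we now show.
This has no bearing on Theorem \ref{th:main}.

\subsection{Example}

Let $d=2$ and $X_{(i,j)}=Y_j$, where the $Y_j$ are independent and
$P(Y_j\le x)=e^{-1/x}$ for $x>0$. Put $\ell_n=\lceil\ln(n+1)\rceil$ and
consider the monotone curves
\[
\bpsi(n)=(\ell_n,n),\qquad \bphi(n)=(2\ell_n,n).
\]
Then $\bphi\in\cU_{\bpsi}$, and $P_{\bpsi(n)}(x)=P_{\bphi(n)}(x)=e^{-n/x}$
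for $x>0$. Define a continuous distribution function by
$G(x)=\exp(-1/(x\ln x))$ for $x>1$ and $G(x)=0$ otherwise. For every $t>0$,
\[
P_{\bpsi(n)}(n/t)=e^{-t},\qquad
G(n/t)^{\bpsi(n)^*}=\exp\Big(-\frac{t\,\ell_n}{\ln(n/t)}\Big)\to e^{-t}.
\]
By Lemma \ref{lem:polya} below, $G$ is a phantom distribution function along
$\bpsi$. But a phantom distribution function $H$ along both curves would
satisfy $H(n)^{n\ell_n}\to e^{-1}$ and $H(n)^{2n\ell_n}\to e^{-1}$, which is
impossible. So there is no $\bpsi$-directional phantom distribution function.

\section{Proofs}

\subsection{The mixing-like condition}

\begin{lem}\label{lem:power}
Let $f_j:\N_0\to[0,1]$ be non-increasing functions and let $m_j,n_j\in\N$.
Assume that for every $T>0$
\[
\max_{p+q\le Tm_j}|f_j(p+q)-f_j(p)f_j(q)|\to0\quad\text{as }j\to\infty .
\]
If $f_j(m_j)\to c\in(0,1)$ and $n_j/m_j\to t\in(0,\infty)$, then
$f_j(n_j)\to c^{\,t}$.
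\end{lem}

\begin{proof}
Fix $a,b\in\N$. Applying the assumption $a-1$ and $b-1$ times, respectively,
we get
\[
f_j(an_j)=f_j(n_j)^a+o(1),\qquad f_j(bm_j)=c^{\,b}+o(1).
\]
If $b/a>t$, then eventually $an_j\le bm_j$, so $f_j(an_j)\ge f_j(bm_j)$ and
$\liminf_j f_j(n_j)\ge c^{\,b/a}$. If $b/a<t$, the inequalities are reversed
and $\limsup_j f_j(n_j)\le c^{\,b/a}$. Let $b/a$ tend to $t$ from each side.
\end{proof}

\subsection{Monotone levels}

\begin{lem}\label{lem:polya}
Let $A_j,B_j$ be distribution functions. Suppose that for each $c\in(0,1)$
there are numbers $x_j(c)$ with $A_j(x_j(c))\to c$ and $B_j(x_j(c))\to c$.
Then $\sup_x|A_j(x)-B_j(x)|\to0$.
\end{lem}

\begin{proof}
Fix $L\ge2$. For large $j$ the points $x_j(1/L)<\cdots<x_j((L-1)/L)$ cut $\R$
into $L$ intervals. On the $l$-th of them both functions stay between
$(l-1)/L-o(1)$ and $l/L+o(1)$. Hence
$\limsup_j\sup_x|A_j(x)-B_j(x)|\le1/L$.
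\end{proof}

In the next lemma $D$ is either $\N^d$ or the set of points of a monotone
curve, and limits are taken as $\bn\to\binf$ in $D$.

\begin{lem}\label{lem:G}
Let $\gamma\in(0,1)$ and let $\{v_\bn:\bn\in D\}$ be strongly monotone.
Suppose that for each $t\in(0,1)$ there are points $\bm=\bm(\bn)\in D$ such
that $\bn^*/\bm^*\to t$ and eventually $v_\bm>v_\bn$. Then there is a
continuous distribution function $G$ with $G(v_\bn)^{\bn^*}\to\gamma$.
\end{lem}

\begin{proof}
Arranged by volume, the levels form a non-decreasing sequence, and by
assumption it is not eventually constant. Let $w_1<w_2<\cdots$ be its distinct
values and put $N(w_l)=\max\{\bk^*:\bk\in D,\ v_\bk=w_l\}$, so that
$N(w_l)\uparrow\infty$. If $v_\bm>v_\bn$, then $\bn^*\le N(v_\bn)<\bm^*$.
Since $t$ may be arbitrarily close to $1$, we obtain $N(v_\bn)/\bn^*\to1$.

Set $G(w_l)=\gamma^{1/N(w_l)}$, $G=0$ on $(-\infty,w_1-1]$, and interpolate
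linearly. If $w=\sup_l w_l$ is finite, set $G=1$ on $[w,\infty)$. As
$G(w_l)\uparrow1$, this is a continuous distribution function, and
$G(v_\bn)^{\bn^*}=\gamma^{\bn^*/N(v_\bn)}\to\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection{Necessity}\label{sec:nec}

{\em (a) $\Rightarrow$ (b).} Let $G$ be a continuous phantom distribution
function and fix $\gamma\in(0,1)$. The levels
$v_\bm=\min\{x:G(x)^{\bm^*}=\gamma\}$ are strongly monotone. For each
$\bt\in[0,\infty)^d$ we have
\begin{equation}\label{eq:nec}
P_{\lceil\bt\bm\rceil}(v_\bm)\to\gamma^{\bt^*}\quad\text{as }\bm\to\binf .
\end{equation}
Indeed, if $\bt^*=0$, both sides equal $1$. Otherwise
$\lceil\bt\bm\rceil\to\binf$, and by \eqref{eq:phantom} the left side is
$\gamma^{\lceil\bt\bm\rceil^*/\bm^*}+o(1)$. The case $\bt=\mathbf{1}$ is
\eqref{eq:gamma}.

The left side of \eqref{eq:nec} is non-increasing in $\bt$ and the limit is
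continuous. Squeezing $\bt$ between neighbouring points of a fine grid shows
that the convergence is uniform on $[0,T]^d$. Taking $t_i=p_i/m_i$, we get
\[
\varepsilon_T(\bm):=\max_{\mathbf{0}\le\bp\le T\bm}
\big|P_\bp(v_\bm)-\gamma^{\bp^*/\bm^*}\big|\to0 .
\]
The volumes of the $2^d$ blocks in the definition of $\beta_T$ add up to
$(\bp(1)+\bp(2))^*$. Therefore
$\beta_T(\bm)\le(2^d+1)\,\varepsilon_T(\bm)\to0$, and in particular this holds
along every monotone curve.

\subsubsection{Sufficiency}\label{sec:suf}

{\em (b) $\Rightarrow$ (c).} We have $\beta_T(\bm)\to0$ as $\bm\to\binf$.
Otherwise $\beta_T$ would stay away from $0$ on a sequence of points that
increases strictly in every coordinate. Join these points by unit steps. A
step from $\bk$ in direction $i$ multiplies the volume by $1+1/k_i$, so the
result is a monotone curve, and it violates (b).

Now take $\bp(1)=(p,m_2,\ldots,m_d)$ and $\bp(2)=(q,0,\ldots,0)$ in the
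definition of $\beta_T$. All but two of the blocks are empty, so the maximum
in \eqref{eq:onecut} is at most $\beta_{\max(T,1)}(\bm)$.

\medskip
\noindent{\em (c) $\Rightarrow$ (a).} For $t>0$ and $\bn\in\N^d$ put
\[
\bm=(\lceil n_1/t\rceil,n_2,\ldots,n_d).
\]
Let $\bn\to\binf$ along any sequence. Then $\bm\to\binf$ and
$\bn^*/\bm^*=n_1/m_1\to t$. By \eqref{eq:gamma} and \eqref{eq:onecut}, Lemma
\ref{lem:power} applies to the functions
$p\mapsto P_{(p,m_2,\ldots,m_d)}(v_\bm)$ and gives
\begin{equation}\label{eq:key}
P_\bn(v_\bm)\to\gamma^t .
\end{equation}
For $t<1$ this limit exceeds $\gamma=\lim P_\bn(v_\bn)$, so eventually
$v_\bm>v_\bn$. Hence Lemma \ref{lem:G} provides a continuous $G$ with
$G(v_\bn)^{\bn^*}\to\gamma$. For every $t>0$ it satisfies
\begin{equation}\label{eq:keyG}
G(v_\bm)^{\bn^*}=\big(G(v_\bm)^{\bm^*}\big)^{\bn^*/\bm^*}\to\gamma^t .
\end{equation}
The numbers $\gamma^t$ fill $(0,1)$. So \eqref{eq:key}, \eqref{eq:keyG} and
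Lemma \ref{lem:polya}, applied to $P_\bn$ and $G^{\bn^*}$, yield
\eqref{eq:phantom}. \qed

\begin{rem}
The last step works for any distribution function $G$ with
$G(v_\bn)^{\bn^*}\to\gamma$. In particular, if the marginal distribution
function $F$ satisfies $F(v_\bn)^{\bn^*}\to\gamma'\in(0,1)$, one may take
$G=F^\theta$ with $\theta=\ln\gamma/\ln\gamma'$. This is the sufficient
condition of \cite{JRS} for $\theta$ to be the extremal index.
\end{rem}

\subsection{Proof of Theorem \ref{th:dir}}

{\em (a) $\Rightarrow$ (b).} Define the levels as in Section \ref{sec:nec}.
For $\bt\in(0,\infty)^d$ the points $\lceil\bt\bpsi(j)\rceil$ are
non-decreasing and tend to $\binf$, and their volumes are asymptotic to
$\bt^*\bpsi(j)^*$. After repetitions are deleted they form a monotone curve
in $\cU_{\bpsi}$. Hence \eqref{eq:nec} holds as $\bm$ runs through $\bpsi$.
The rest of Section \ref{sec:nec} uses only this relation, and gives (b).

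\medskip
\noindent{\em (b) $\Rightarrow$ (a).} Fix $t>0$ and $\bphi\in\cU_{\bpsi}$,
with constant $C$. Let $\bn$ run through $\bphi$, and let $\bm$ be the first
point of $\bpsi$ with $\bm^*\ge\bn^*/t$. Then $\bm\to\binf$, and
$\bn^*/\bm^*\to t$ because $\bpsi(j)^*/\bpsi(j+1)^*\to1$. We claim that
\eqref{eq:key} holds again.

Choose a point $\bk$ of $\bpsi$ with $C^{-1}\bk\le\bn\le C\bk$. Either
$\bk\le\bm$, and then $n_i/m_i\le C$, or $\bm\le\bk$, and then
\[
n_i/m_i\le C\,\bk^*/\bm^*\le C^{d+1}\,\bn^*/\bm^*\le C^{d+1}t .
\]
So the ratios $n_i/m_i$ are bounded, and it suffices to prove \eqref{eq:key}
along subsequences on which $n_i/m_i\to t_i$ for all $i$. Here
$t_1\cdots t_d=t$, so each $t_i$ is positive. The functions
\[
p\mapsto P_{(n_1,\ldots,n_{i-1},\,p,\,m_{i+1},\ldots,m_d)}(v_\bm)
\]
satisfy the first assumption of Lemma \ref{lem:power}, with $m_i$ as the
scale. To see this, use Condition $\mathbf{B}_T^{\bpsi}$ with $T$ large and
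$\bp(2)$ on the $i$-th axis. Start from $P_\bm(v_\bm)\to\gamma$ and apply the
lemma for $i=1,\ldots,d$ in turn. The $i$-th application replaces $m_i$ by
$n_i$ and raises the limit to the power $t_i$. This proves \eqref{eq:key}.

The levels are strongly monotone on $\bpsi$, since volumes increase strictly
along it. For $\bphi=\bpsi$ and $t<1$, relation \eqref{eq:key} shows that
eventually $v_\bm>v_\bn$. Thus Lemma \ref{lem:G} gives a continuous $G$ with
$G(v_{\bpsi(j)})^{\bpsi(j)^*}\to\gamma$. For this $G$, relations
\eqref{eq:key} and \eqref{eq:keyG} hold along every $\bphi\in\cU_{\bpsi}$ and
for every $t>0$. By Lemma \ref{lem:polya}, $G$ is $\bpsi$-directional. \qed

\end{document}
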